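\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Capacity of the POST Channel via a Noisy Markov Input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the binary POST$(a,b)$ channel, whose state is its last output
symbol. Permuter, Asnani and Weissman proved that its capacities with and
without feedback are equal. We give a short proof of this theorem for all
$(a,b)\in[0,1]^2$, including the POST($\alpha$) channels. The proof exhibits
the optimal non-feedback input: a symmetric Markov chain plus i.i.d.\
Bernoulli noise. Rolle's theorem supplies the noise level, and a three-line
induction shows that the output is the Markov chain of the optimal feedback
scheme. The input is a random process by construction, so no probabilities
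have to be checked for nonnegativity. Finally, we show that the noise cannot
be dropped, except when the channel is memoryless or has zero capacity.
\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a discrete memoryless channel (DMC) unchanged
\cite{Shannon56}, and the same holds for modulo-additive noise channels with
memory \cite{Alajaji95}. For other channels with memory the two capacities are
hard to compare. Single-letter formulas are available for the feedback
capacity when the state is the last output \cite{ChenBerger05}, but without
feedback one usually has only a multi-letter expression \cite{Gallager68}.

Permuter, Asnani and Weissman \cite{PAW14} found a family in which the two
capacities agree, although the natural feedback scheme adapts to the state.
Their POST$(a,b)$ channel (Previous Output is the STate) has binary inputs
$X_i$ and binary outputs $Y_i$, with
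\begin{equation}\label{e_channel}
\Pr\{Y_i=Y_{i-1}\mid X^i,Y^{i-1}\}=
\begin{cases}a,& X_i=Y_{i-1},\\ \bar b,& X_i\neq Y_{i-1},\end{cases}
\end{equation}
where $\bar t=1-t$. The case $(a,b)=(1,\bar\alpha)$ is called POST($\alpha$).
It alternates between a $Z$ channel and an $S$ channel according to the last
output.

The strategy of \cite{PAW14}, which we keep, is to reproduce without feedback
the Markov output of the optimal feedback scheme. In \cite{PAW14} a candidate
input is obtained by inverting the $2^n\times2^n$ channel matrix. Most of the
work goes into showing that its entries are nonnegative, by an induction that
involves seven intervals and two appendices of inequalities. Zhang, Chen and
Wang \cite{ZCW26} recently extended the inversion method to larger alphabets,
for channels sufficiently close to a memoryless one. Their theorem does not
cover the whole range of $(a,b)$. Kourtellaris and Charalambous \cite{KC14}
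(see also \cite{KCT17}) proposed a shorter argument using a symmetric
first-order Markov input. As we show in Section~\ref{s_markov}, such an input
falls short of capacity whenever $a\ne b$ and $a+b\neq1$.

For a first look at our construction, take POST$(\frac12)$. The optimal
feedback scheme produces a Markov output that changes value with probability
$\frac15$. Let the encoder generate a Markov chain of its own with the same
transition probability, and then flip each bit independently with probability
$\frac12(1-\sqrt{7/15})\approx0.158$. With a suitable distribution for the
first bit, the channel output has exactly the optimal law.

Two observations explain this. First, if the parameters of a POST channel
satisfy one algebraic equation, a Markov input yields an output with the same
transition matrix. Second, adding noise to the input turns a POST channel into
another POST channel, and Rolle's theorem shows that some noise level solves
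the equation. The induction behind the first observation is the coupling of
intertwined Markov chains of Diaconis and Fill \cite{DF90}; see also Rogers and
Pitman \cite{RP81}. Our converse is the standard divergence identity of
Tops{\o}e \cite{Topsoe67}, which underlies the dual bound used in
\cite{HSPKS19} to reprove the converse for POST($\alpha$). To our knowledge,
the noisy Markov input and the use of Rolle's theorem are new.

Section~\ref{s_notation} fixes notation and states the coding theorem that we
quote. Section~\ref{s_div} writes the directed information as a constant minus
a divergence. Section~\ref{s_capacity} makes this divergence vanish without
feedback and completes the proof. Section~\ref{s_markov}, which the proof does
not use, examines Markov inputs. Section~\ref{s_conclusion} closes with a
question.

\section{Directed information, capacity and notation}\label{s_notation}

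Logarithms are to base 2. We write $H_b$ for the binary entropy function, $D$
for divergence, and $D_b(t\|q)$ for the divergence between Bernoulli($t$) and
Bernoulli($q$). For $s,y\in\{0,1\}$, let $K_t(s,y)$ equal $t$ if $y=s$ and
$\bar t$ otherwise. The transition law \eqref{e_channel} is denoted by
$W(y_i|x_i,y_{i-1})$. All probabilities are computed for a fixed initial state
$y_0=s_0$.

An input with feedback is specified by
$P(x^n||y^{n-1})=\prod_i p(x_i|x^{i-1},y^{i-1})$, and an input without
feedback by $P(x^n)$. The directed information \cite{Massey90} is
\begin{equation}\label{e_dir}
I(X^n\to Y^n|s_0)=\sum_{i=1}^n I(X^i;Y_i|Y^{i-1},s_0)
=E\log\frac{\prod_{i=1}^n W(Y_i|X_i,Y_{i-1})}{p(Y^n)} .
\end{equation}
Without feedback the numerator is $p(Y^n|X^n)$, so \eqref{e_dir} equals
$I(X^n;Y^n|s_0)$. For a feedback code with message $M$ the numerator is
$p(Y^n|M)$, so \eqref{e_dir} equals $I(M;Y^n|s_0)$.

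Let $C$ and $C_{fb}$ be the operational capacities without and with feedback,
where the error probability must vanish for both initial states. Clearly
$C\le C_{fb}$. As in \cite{PAW14}, we use Gallager's coding theorem
\cite[Theorems 4.6.4 and 5.9.2]{Gallager68}. A finite state channel is
\emph{indecomposable} if $|p(s_n|x^n,s_0)-p(s_n|x^n,s_0')|\to0$ uniformly in
$x^n,s_n,s_0,s_0'$. For such a channel, every rate below
\begin{equation}\label{e_gallager}
\lim_{n\to\infty}\frac1n\max_{s_0}\max_{P(x^n)}I(X^n;Y^n|s_0)
\end{equation}
is achievable without feedback and without knowledge of the initial state.

If $a+b=1$, then $W(y|x,s)$ does not depend on $x$ and $C=C_{fb}=0$.
\emph{From now on we assume $a+b\ne1$.} Then $|a-b|<1$, and the channel is
indecomposable. Indeed, $W(0|x,0)-W(0|x,1)=a-b$ for both values of $x$, so the
difference in the definition is at most $|a-b|^n$.

\section{Directed information as a constant minus a divergence}\label{s_div}

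Define
\begin{equation}\label{e_gamma}
\gamma=2^{\frac{H_b(b)-H_b(a)}{a+b-1}},\qquad q=\frac{\gamma}{1+\gamma}.
\end{equation}
We have $D_b(t\|q)=\log(1+\gamma)-H_b(t)-t\log\gamma$. The choice of $\gamma$
makes this expression the same at $t=a$ and at $t=\bar b$, and we set
\begin{equation}\label{e_equal}
C^*:=D_b(a\|q)=D_b(\bar b\|q).
\end{equation}
Let $Q_n(y^n)=\prod_{i=1}^nK_q(y_{i-1},y_i)$ be the law of the symmetric
Markov chain that starts at $s_0$ and keeps its value with probability $q$.

\begin{lemma}[Gap to $nC^*$]\label{l_gap}
For every $n$, every $s_0$ and every input, with or without feedback,
\begin{equation}
I(X^n\to Y^n|s_0)=nC^*-D(P_{Y^n}\|Q_n).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Multiplying and dividing by $Q_n(Y^n)$ in \eqref{e_dir} gives
\begin{equation}
I(X^n\to Y^n|s_0)=\sum_{i=1}^nE\log\frac{W(Y_i|X_i,Y_{i-1})}{K_q(Y_{i-1},Y_i)}
-D(P_{Y^n}\|Q_n).
\end{equation}
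Conditioned on $(X_i,Y_{i-1})$, the $i$th expectation is $D_b(a\|q)$ or
$D_b(\bar b\|q)$. Both equal $C^*$.
\end{IEEEproof}

It remains to produce the output law $Q_n$ without feedback.

\section{Capacity of the POST$(a,b)$ channel via a noisy Markov input}
\label{s_capacity}

\subsection{POST channels that preserve a Markov law}

\begin{lemma}[Markov input, Markov output]\label{l_markov}
Let $a',b'\in(0,1)$ satisfy
\begin{equation}\label{e_balance}
\frac{a'}{\bar a'}\cdot\frac{\bar q}{q}=\frac{b'}{\bar b'}\cdot\frac{q}{\bar q},
\end{equation}
and write the common value as $r/\bar r$ with $r\in(0,1)$. Let
$U_0,U_1,\ldots$ be a Markov chain with transition matrix $K_q$ and
$\Pr\{U_0=s_0\}=r$. If $U_1,\ldots,U_n$ is sent without feedback over the
POST$(a',b')$ channel, then the output has law $Q_n$.
\end{lemma}
\begin{IEEEproof}
Put $\lambda=qr+\bar q\bar r$, so that $\bar\lambda=\bar qr+q\bar r$ and
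$K_rK_q=K_\lambda$. The definition of $r$ says that
$a':\bar a'=qr:\bar q\bar r$ and $b':\bar b'=\bar qr:q\bar r$. Hence
\begin{equation}
\lambda a'=qr,\qquad \lambda\bar a'=\bar q\bar r,\qquad
\bar\lambda b'=\bar qr,\qquad \bar\lambda\bar b'=q\bar r .
\end{equation}
If $W'$ is the transition law of POST$(a',b')$, these are the four cases of
the identity
\begin{equation}\label{e_key}
K_\lambda(s,u)\,W'(y|u,s)=K_q(s,y)\,K_r(y,u).
\end{equation}
We claim that
\begin{equation}\label{e_claim}
p(y^n,u_n)=Q_n(y^n)\,K_r(y_n,u_n).
\end{equation}
For $n=0$, with $Q_0=1$, this is the choice of $U_0$. For $n\ge1$,
\begin{align}
p(y^n,u_n)
&\stackrel{(a)}{=}\sum_{u_{n-1}}p(y^{n-1},u_{n-1})\,K_q(u_{n-1},u_n)\,
   W'(y_n|u_n,y_{n-1})\nonumber\\
&\stackrel{(b)}{=}Q_{n-1}(y^{n-1})\,K_\lambda(y_{n-1},u_n)\,
   W'(y_n|u_n,y_{n-1})\nonumber\\
&\stackrel{(c)}{=}Q_n(y^n)\,K_r(y_n,u_n),
\end{align}
where (a) holds because the input is Markov and uses no feedback, (b) uses the
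induction hypothesis and $K_rK_q=K_\lambda$, and (c) is \eqref{e_key}. Summing
\eqref{e_claim} over $u_n$ proves the lemma.
\end{IEEEproof}

\subsection{Choosing the noise level}

Feed the POST$(a,b)$ channel with $X_i=U_i\oplus Z_i$, where the $Z_i$ are
i.i.d.\ Bernoulli($\epsilon$) and independent of $\{U_i\}$. Since $Z_i$ is
also independent of the past outputs, we may average \eqref{e_channel} over
it. The channel from $U$ to $Y$ is therefore POST$(a',b')$, with
\begin{equation}\label{e_cascade}
a'=\bar\epsilon a+\epsilon\bar b,\qquad
\bar b'=\epsilon a+\bar\epsilon\bar b .
\end{equation}
For $0<\epsilon<1$ these two numbers lie strictly between $a$ and $\bar b$,
and so in $(0,1)$.

\begin{lemma}[Existence of a suitable noise level]\label{l_rolle}
For some $\epsilon\in(0,\frac12)$, the parameters \eqref{e_cascade} satisfy
\eqref{e_balance}.
\end{lemma}
\begin{IEEEproof}
The function $f(\epsilon)=D_b(a'\|q)-D_b(\bar b'\|q)$ is continuous on
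$[0,\frac12]$. It vanishes at $0$ by \eqref{e_equal}, and at $\frac12$ because
there $a'=\bar b'$. Since
$\frac{d}{dt}D_b(t\|q)=\log\frac{t\bar q}{\bar tq}$, on $(0,\frac12)$ we have
\begin{equation}
f'(\epsilon)=(\bar b-a)\left(\log\frac{a'\bar q}{\bar a'q}
-\log\frac{b'q}{\bar b'\bar q}\right).
\end{equation}
By Rolle's theorem $f'$ has a zero in $(0,\frac12)$. As $a\neq\bar b$,
equation \eqref{e_balance} holds at this zero.
\end{IEEEproof}

\subsection{Equality of the two capacities}

We can now prove the theorem of \cite{PAW14}, together with its finite-block
form. The case $a+b=1$ was settled in Section~\ref{s_notation}.

\begin{theorem}[Feedback and non-feedback capacity]\label{t_main}
For the POST$(a,b)$ channel with $a+b\neq1$, every $n\ge1$ and every $s_0$,
\begin{equation}\label{e_finite}
\max_{P(x^n)}I(X^n;Y^n|s_0)=\max_{P(x^n||y^{n-1})}I(X^n\to Y^n|s_0)=nC^*.
\end{equation}
Moreover, $C=C_{fb}=C^*$, and $C^*$ is the capacity of the binary DMC with
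parameters $(a,b)$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{l_gap}, both maxima are at most $nC^*$. Take $\epsilon$ from
Lemma~\ref{l_rolle} and $\{U_i\}$ from Lemma~\ref{l_markov}. The input
$X_i=U_i\oplus Z_i$ uses no feedback, and by Lemma~\ref{l_markov} its output
has law $Q_n$. By Lemma~\ref{l_gap} it attains $nC^*$, which proves
\eqref{e_finite}.

The coding theorem \eqref{e_gallager} now gives $C\ge C^*$. Every feedback
code has $I(M;Y^n|s_0)\le nC^*$, so Fano's inequality gives $C_{fb}\le C^*$.
Thus $C=C_{fb}=C^*$. Finally, \eqref{e_finite} with $n=1$ and $s_0=0$ says
that $C^*$ is the capacity of the DMC $W(\cdot|\cdot,0)$.
\end{IEEEproof}

Substituting \eqref{e_gamma} into \eqref{e_equal} gives the formula stated in
\cite{PAW14},
\begin{equation}
C^*=\log\left[2^{\frac{\bar aH_b(b)-bH_b(a)}{a+b-1}}
+2^{\frac{\bar bH_b(a)-aH_b(b)}{a+b-1}}\right].
\end{equation}
For POST($\alpha$) with $\alpha<1$ this is the $Z$ channel capacity
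$\log(1+\bar\alpha\alpha^{\alpha/\bar\alpha})$.

The noise level is explicit as well. If $a=b$, any $\epsilon$ works. Otherwise
\eqref{e_balance} is linear in $(1-2\epsilon)^2$, with solution
\begin{equation}
(1-2\epsilon)^2=\frac{\gamma^2(\bar a+b)^2-(a+\bar b)^2}{(\gamma^2-1)(a+b-1)^2}.
\end{equation}
For POST$(\frac12)$ we get $\gamma=4$, $q=\frac45$ and
$(1-2\epsilon)^2=\frac7{15}$, as in the introduction.

\section{Can a symmetric Markov input achieve the capacity?}\label{s_markov}

Call an input \emph{symmetric Markov} if $X_1$ and the increments
$X_i\oplus X_{i+1}$, $i\ge1$, are mutually independent. The input proposed in
\cite[Theorem 3]{KC14} is of this kind. It is chosen so that $P(x_i|y_{i-1})$
agrees with the optimal feedback scheme. This gives the right value of
$H(Y_i|Y_{i-1})$, but the mutual information involves $H(Y_i|Y^{i-1})$, which
can be smaller. We show that the loss is real.

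\begin{lemma}[Uniqueness of the optimal input]\label{l_unique}
For each $n$ and $s_0$, exactly one $P(x^n)$ induces $Q_n$.
\end{lemma}
\begin{IEEEproof}
Existence was shown in Theorem~\ref{t_main}. For uniqueness, suppose that a
real function $\mu$ satisfies
$\sum_{x^n}\mu(x^n)\prod_{i\le n}W(y_i|x_i,y_{i-1})=0$ for all $y^n$. The
matrix $W(\cdot|\cdot,y_{n-1})$ has determinant $a+b-1\ne0$. Hence
$\sum_{x^{n-1}}\mu(x^{n-1},x_n)\prod_{i<n}W(y_i|x_i,y_{i-1})=0$ for all $x_n$
and $y^{n-1}$. By induction on $n$, $\mu=0$.
\end{IEEEproof}

In particular, the input defined by a matrix recursion in \cite{PAW14} is the
noisy Markov chain of Section~\ref{s_capacity}.

\begin{lemma}[Symmetric Markov inputs are suboptimal]\label{l_sub}
If $a\ne b$ and $a+b\neq1$, there is a $\delta>0$ such that every symmetric
Markov input satisfies
$I(X^n;Y^n|s_0)\le nC^*-\delta\lfloor n/3\rfloor$ for all $n$ and $s_0$.
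\end{lemma}
\begin{IEEEproof}
Let $\mathcal M$ be the compact set of pmfs $P(x^3)$ under which
$X_1\oplus X_2$ and $X_2\oplus X_3$ are independent. Put
$\eta=1-2\epsilon\in(0,1)$ and $\rho=2q-1$. Since $H_b(a)\neq H_b(b)$, we have
$\rho\ne0$. The optimal input has
$E(-1)^{X_i+X_j}=\eta^2\rho^{|i-j|}$ for $i\ne j$. Membership in $\mathcal M$
would force $\eta^2\rho^2=(\eta^2\rho)^2$, which is false. By
Lemma~\ref{l_unique} and compactness, the minimum $\delta$ of
$D(P_{Y^3}\|Q_3)$ over inputs in $\mathcal M$ and both initial states is
positive.

For a symmetric Markov input, the two increments within $X_{i+1}^{i+3}$ are
independent of each other and of $Y^i$. Thus the conditional law of
$X_{i+1}^{i+3}$ given $Y^i$ lies in $\mathcal M$. The chain rule for
divergence, applied to blocks of length three, gives
$D(P_{Y^n}\|Q_n)\ge\delta\lfloor n/3\rfloor$. Lemma~\ref{l_gap} completes the
proof.
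\end{IEEEproof}

\section{Conclusion and an open question}\label{s_conclusion}

The equality of the two capacities of the POST$(a,b)$ channel follows from a
divergence identity, an induction on the decoder's posterior, and Rolle's
theorem. One argument covers both POST($\alpha$) and POST$(a,b)$, and it
identifies the optimal input as a two-state hidden Markov process. For larger
alphabets, feedback increases the capacity of some POST channels \cite{PAW14}
and not of others \cite{ZCW26}. It would be interesting to know which of them
can be brought to a form like \eqref{e_key} by a memoryless randomization of
the input.

\end{document}
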